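\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title[Non-collinear outer Galois points]{Plane curves with non-collinear outer Galois points in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}
\begin{abstract}
Plane curves of large degree with three non-collinear outer Galois points are classified in every characteristic. They form five families, and their numbers of outer Galois points are determined.
\end{abstract}
\maketitle

\section{Introduction}
We work over an algebraically closed field $k$ of characteristic $p\ge0$. Let $C\subset\mathbb P^2$ be an irreducible curve of degree $d$, with arbitrary singularities. The letter $q$ denotes a power of $p>0$. The main result is as follows.

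\begin{theorem}
There is an absolute constant $d_0$ with the following property. If $d\ge d_0$, then $C$ has three non-collinear outer Galois points if and only if it is projectively equivalent to one of the following curves.
\begin{itemize}
\item[(a)] The Fermat curve $x^d+y^d+z^d=0$, where $p\nmid d$.
\item[(b)] The rational curve $t\mapsto(1:t^d:(1+t)^d)$, where $p\nmid d$.
\item[(c)] The image of the Hermitian curve $x^{q+1}+y^{q+1}+z^{q+1}=0$ under $(\ell_1^s:\ell_2^s:\ell_3^s)$. Here $s>1$ divides $q-1$, the $\ell_i$ define the tangent lines at three non-collinear $\mathbb F_{q^2}$-rational points, and $d=s(q+1)$.
\item[(d)] The curve $z^{q+1}=xy(x^{(q-1)/2}-y^{(q-1)/2})^2$, where $q$ is odd.
\item[(e)] The Dickson--Guralnick--Zieve curve $D_3/D_2=0$ of degree $q^3-q^2$, where $D_n$ is the determinant with rows $(x^{q^i},y^{q^i},z^{q^i})$, $i=0,1,n$.
\end{itemize}
\end{theorem}

\begin{corollary}
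If $d\ge d_0$ and the outer Galois points of $C$ are not collinear, then there are exactly three of them, with the following exceptions. There are $q^4-q^3+q^2$ for {\rm(a)} with $d=q+1$, $q(q+1)/2$ for {\rm(b)} with $d=q+1$, $(q+1)/2$ for {\rm(d)}, and $q^2+q+1$ for {\rm(e)}.
\end{corollary}

Following Yoshihara \cite{my,y1}, a point $P\notin C$ is an \emph{outer Galois point} if the projection $C\to\mathbb P^1$ from $P$ gives a Galois extension of function fields. The classification problem above was raised by Fukasawa \cite{f-nc}. He solved it for $p=0$ and positive genus, where only (a) occurs \cite{f-fermat}. Smooth curves are covered in all characteristics by \cite{f-smooth,homma,y1}. For rational curves, see \cite{y2,f-bh}. The curves (c) were found in \cite{f-nc}, and (e) is studied in \cite{bf,gkt}. The curve (d) is a plane model of $z^{(q+1)/2}=t^q-t$, whose Galois projections are studied in \cite{f-lines}; see also \cite{fs}. The new assertion is that no other curve exists. We do not compute $d_0$, and we do not treat small degrees or curves whose outer Galois points are all collinear.

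The ``if part'' is clear for (a) and (b), and is proved in \cite{f-nc,bf} for (c) and (e). For (d), put $(x:y:z)=(t^2:1:z)$ with $z^{(q+1)/2}=t^q-t$. Clearly $(0:0:1)$ is Galois. Let $c\in\mathbb F_q$ be a non-square, and let $a,b=t\pm\sqrt c$. Then $t^q-t$ is a constant multiple of $a^{q+1}-b^{q+1}$. The dihedral group preserving this form and $ab$ gives $q+1$ automorphisms fixing $z/(t^2-c)$. Hence $(c:1:0)$ is an outer Galois point.

The proof studies the stabilisers of the three sides of the triangle, as in \cite{f-fermat}. Castelnuovo's bound leaves them very few short orbits. If one of them is wildly ramified away from its side, logarithmic differentials lead to (e). Otherwise, the singular points of $C$ produce a wild orbit. We prove that the action on this orbit is doubly transitive, and this leads to (c).

\section{Preliminaries}

We assume throughout that $d$ is large. We write $A\lesssim B$ if $A\le cB$ for an absolute constant $c$. A quantity is \emph{large} if it tends to infinity with $d$.

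Let $X$ be the smooth model of $C$, of genus $g$, and let $L$ be the pull-back of $\mathcal O(1)$. Put $\mu=(2g-2)/d$. We assume that the coordinate points $P_1,P_2,P_3$ are outer Galois points, with projections $\pi_i$ and groups $G_i$. The coordinates $(x_1,x_2,x_3)=(x,y,z)$ are sections of $L$, and $\{i,j,l\}=\{1,2,3\}$. The stabiliser of $P\in X$ in a group $A$ is $A(P)$. It, or the orbit of $P$, is \emph{wild} if $p$ divides $|A(P)|$, and \emph{tame} otherwise.

\begin{fact}[Castelnuovo; see \cite{ballico,rathmann} for $p>0$]\label{cast}
If $h^0(L)\ge4$, then $g\le d^2/(2h^0(L)-4)$ and $\mu\le d/2-2$.
\end{fact}

\begin{fact}[Lucchini \cite{lucchini}]\label{lucc}
A proper cyclic subgroup of a finite group, whose order is at least its index, contains a nontrivial normal subgroup.
\end{fact}

This fact was applied to Galois points in \cite{fs}. For (a) and (c) below, see \cite[Appendix A]{hkt} and \cite{mz}.

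\begin{fact}\label{groups}
\begin{itemize}
\item[(a)] A finite subgroup of $PGL_2(k)$ fixes a point, or is dihedral, $A_4$, $S_4$, $A_5$, $PSL_2(q)$ or $PGL_2(q)$.
\item[(b)] {\rm(\cite{kos})} A finite doubly transitive group with cyclic two-point stabilisers has a regular normal subgroup, or is $PSL_2$, $PGL_2$, $PSU_3$, $PGU_3$, a Suzuki group or a Ree group in its natural action.
\item[(c)] Subgroups of order prime to $p$ have order $\lesssim q$ in $Sz(q)$ and $Ree(q)$, and $\lesssim q^2$ in $PGU_3(q)$. A subgroup of $PGU_3(q)$ of large order divisible by $p$ fixes a rational point of the plane, or permutes the vertices of a triangle transitively, or is $PSL_2(q')$ or $PGL_2(q')$ preserving a conic with $p$ odd, or is $PSU_3(q')$ or $PGU_3(q')$.
\item[(d)] {\rm(\cite{dickson})} The invariants of $SL_3(q)$ in $k[x,y,z]$ are generated by $D_3/D_2$ and two forms, of degrees $q^2+q+1$ and $q^3-q$, which vanish at $P_1$.
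\end{itemize}
\end{fact}

We use ramification theory as in \cite[Ch.~IV]{serre}. A finite group fixing $Q\in X$ has the form $A=U\rtimes H$, with $U$ a $p$-group. The character $\chi$ on the tangent space at $Q$ is faithful on $H$. Put $v=|U|$ and $h=|H|$. For a local parameter $\xi$, the \emph{jump} of $u\in U\setminus\{1\}$ is $\nu(u)=\ord_Q(u^*\xi-\xi)-1$. Put
$$\delta=\delta(A)=\sum_{u\ne1}\nu(u),\qquad U^+=\{1\}\cup\{u:\nu(u)\ge2\},\qquad T=U/U^+.$$
Let $\nu^+$ be the least jump in $U^+$. The group $H$ acts on the $\nu$-th ramification quotient through $\chi^\nu$. Therefore $|C_H(u)|$ divides $\nu(u)$, $h$ divides $\delta$, and every $H$-stable section of $T$ has order $\equiv1\pmod h$. For any finite group $A$, the Riemann--Hurwitz formula reads
\begin{equation}\label{RH}
2g-2=|A|(2g(X/A)-2)+\sum_O\bigl(|A|+(\delta_O-1)|O|\bigr),
\end{equation}
where $O$ runs over the short orbits. The next two lemmas use standard methods for large automorphism groups, going back to Stichtenoth and Henn (see \cite[Ch.~11]{hkt}). The Frattini subgroup is denoted by $\Phi$.

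\begin{lemma}\label{local}
\begin{itemize}
\item[(a)] If $H$ normalises $V\subsetneq U$, then $\delta\ge|V|h$. If moreover $U^+=\Phi(U)$, then $|U:V|>h$.
\item[(b)] If $U^+\ne\Phi(U)$, then $\delta\ge|T|h$ and $\delta\ge3v/2-1$. Furthermore, for some $a\le2\delta/v$, all but at most $a$ elements $\gamma\in H$ satisfy $|U:C_U(\gamma)|\ge|T|h/a$.
\item[(c)] If $T$ and $U^+$ are nontrivial, then $\nu^+\equiv1\pmod{|T|}$, or $\nu^+=q+1$ with $q<|T|\le q^2$. In particular, $(\nu^+)^2>|T|$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The extension between the local fixed fields of $UH$ and $VH$ is wild, so its different exponent is at least $|U:V|$. Transitivity of the different gives $\delta\ge\delta(V)+|V|h$. If $U^+=\Phi(U)$, then the image of $V$ in $T$ is proper.

(b) Choose an $H$-stable $V\supset\Phi(U)$ with $VU^+=U$ and $U/V$ irreducible. Then (a) gives $\delta\ge|T|h$. The quotient $U/V$ has a single jump $a$, and $a\ge2$ by Herbrand's theorem. We have $\delta=\delta(V)+a(v-|V|)$, which gives the other two inequalities. Finally, $H$ acts on $U/V$ with kernel $\ker\chi^a$, so $|U/V|>h/a$. An element outside this kernel has no nontrivial fixed point on $T\times U/V$.

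(c) The local fixed field of $U^+$ is $k((1/t))$, where $T$ acts by translations $t\mapsto t+c$. There is a $T$-invariant Artin--Schreier class $f(t)$, a polynomial of degree $\nu^+$ with all exponents prime to $p$. Thus $f(t+c)-f(t)$ has trivial class for $c\in T$. Write $\nu^+-1=qa$ with $p\nmid a$. If $a>1$, the coefficient of $t^{\nu^+-q}$ must vanish. It has degree $q$ in $c$, so $|T|\le q$. If $a=1$, the coefficients $f_n$ of $t^{p^n}$ satisfy $\sum f_n^{q/p^n}=0$. This equation has degree $q^2$ in $c$.
\end{proof}

For $g\ge2$, let $G$ be the group of automorphisms of $X$ preserving the class of $L$. The symbols $U,H,T,v,h,\delta$ will refer to a stabiliser $G(Q)$.

\begin{lemma}\label{orbit}
Let $\Omega=GQ$ be wild, and put $\beta=|\Omega|/(2g-2)$. Then
\begin{equation}\label{B}
\delta-v-1\le(v+1)/\beta .
\end{equation}
If $1/\beta<\delta-1$, then $G$ has at most one other short orbit. It is tame, with stabilisers of order $r$ (put $r=1$ if there is none), and
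\begin{equation}\label{r}
1/\beta=\delta-1-vh/r .
\end{equation}
In this case equality in \eqref{B} means $r\delta=(v+1)h$. It holds if $\beta>1$ and $\delta\ge v+2$.
\end{lemma}

\begin{proof}
If $1/\beta\ge\delta-1$, then \eqref{B} is clear. Otherwise \eqref{RH} gives the assertion on orbits and \eqref{r}. As $h\mid\delta$, we have $r\delta=(v+m)h$ for an integer $m\ge1$, and this gives \eqref{B}. If $\beta>1$, then $mh=r(1+1/\beta)<2r$, so $m\delta<2(v+m)$. For $\delta\ge v+2$ this forces $m=1$.
\end{proof}

The group $U$ acts on $L$ in a unique way. By Hilbert's Theorem 90, it fixes a nonzero rational section, of order $\lambda$ at $Q$, say. Dividing by this section gives two rules.
\begin{itemize}
\item[(L1)] A section fixed by $V\subset U$ has order $\equiv\lambda\pmod{|V|}$ at $Q$.
\item[(L2)] If a section $s$ does not vanish at $Q$, then $\ord_Q(u^*s-s)\ge\nu(u)$, with equality if and only if $p\nmid\lambda$.
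\end{itemize}

The line $x_l=0$ is called \emph{side $l$}. Its divisor is a fibre of both $\pi_i$ and $\pi_j$. Hence it equals $e_l\Delta_l$, where $\Delta_l$ is a set of $n_l=d/e_l$ points. The three sets $\Delta_l$ are disjoint. Let $\Gamma_l\supset G_i,G_j$ be the stabiliser of $\Delta_l$ in $\mathrm{Aut}(X)$; we let it act on $L$ so as to fix $x_l$. For $Q\in\Delta_l$, write $I_l=\Gamma_l(Q)$. Since $G_i\cap G_j=\{1\}$, we have
$$|\Gamma_l|\ge d^2,\qquad |I_l|\ge de_l .$$
For $g\ge2$, write $I_l=U_l\rtimes H_l$, $h_l=|H_l|$ and $T_l=U_l/U_l^+$.

If distinct points $P,P'\in X$ have the same image in $C$, choose $\sigma_i\in G_i$ with $\sigma_iP=P'$. Then $\sigma_j^{-1}\sigma_i$ is a nontrivial element of $\Gamma_l(P)$. For $P$ off the three sides, the orders $|G_i(P)|$ are the intersection numbers of the branch $P$ with three distinct lines. Thus the two smallest of them equal the multiplicity of the branch.

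\begin{lemma}\label{side}
Let $g\ge2$ and $Q\in\Delta_l$, and let $e'$ be the prime-to-$p$ part of $e_l$.
\begin{itemize}
\item[(a)] If $e_l>1$, then $|U_l|>e_l$.
\item[(b)] Side $l$ contains at most $h_l/e'$ points of $C$.
\item[(c)] If $C$ has $M$ branches at the image of $Q$, then $Me_l|G_l(Q)|\le|\Gamma_j(Q)|$. If $M>1$, then $U_l\ne1$.
\item[(d)] The normaliser of $I_l$ in $G(Q)$ is $I_l$.
\end{itemize}
\end{lemma}

\begin{proof}
The set $G_i(Q)G_j(Q)$ has $e_l^2$ elements and lies in a group of order $e'|U_l|$. This gives (a).

Let $Q'=\sigma_iQ=\sigma_jQ$ and $\alpha=\sigma_j^{-1}\sigma_i\in I_l$. The values of $x_i/x_j$ at $Q'$ and $Q$ differ by the factor $\chi(\alpha)^{-e_l}$. This gives (b). If the values agree, we can change $\sigma_i$ by an element of $G_i(Q)$ so that $\alpha\in U_l$. Moreover, the $M$ branches give $Me_l|G_l(Q)|$ distinct elements $\sigma_l^{-1}\sigma_i$ of $\Gamma_j(Q)$. This gives (c).

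If $\gamma\in G(Q)$ normalises $I_l$, take a function with divisor $e_l(\gamma\Delta_l-\Delta_l)$. It is semi-invariant under $I_l$ and is a unit at $Q$, so it is invariant. Its degree is less than $|I_l|$, so it is constant.
\end{proof}

\begin{lemma}\label{signature}
Let $g\ge2$ and $h^0(L)\ge4$. Then $\Gamma_l$ has at most two short orbits besides $\Delta_l$. If there are two, they are tame, and their stabilisers have orders $\kappa\le\kappa'$ with $\theta:=1-1/\kappa-1/\kappa'<1/2$. In that case:
\begin{itemize}
\item[(a)] if $\kappa'>2$, then $\mu\ge d/6-1$ and $|\Gamma_l|\le3d^2$;
\item[(b)] if $U_l\ne1$, then $h_l/e_l<d/\kappa'$.
\end{itemize}
\end{lemma}

\begin{proof}
Formula \eqref{RH} has the form $\mu=(\delta(I_l)-1)/e_l+\theta|\Gamma_l|/d$. Each further short orbit contributes at least $1/2$ to $\theta+1$, and a wild one at least $1$. Fact \ref{cast} gives $\theta<1/2$. In (a) we have $\theta\ge1/6$. For (b), use $\theta\ge1/2-1/\kappa'$ and $\delta(I_l)\ge h_l$.
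\end{proof}

\begin{proposition}\label{dgz}
Let $A_{ij}$ be the group of $a\in k$ such that $x_i\mapsto x_i+ax_j$ preserves $C$. If all six groups have order $q>1$, then they all equal $\mathbb F_q$ after scaling the coordinates. If also $d<q^3$, then $C$ is the curve {\rm(e)}.
\end{proposition}

\begin{proof}
Commutators give $A_{ij}A_{jl}\subset A_{il}$. Scale so that $1\in A_{12}\cap A_{23}$. Then $A_{12}=A_{23}=A_{13}$ is a field, and the other three groups equal it. So the equation of $C$ is $SL_3(q)$-invariant. It does not vanish at $P_1$, and Fact \ref{groups}(d) applies.
\end{proof}

\section{Proof of Theorem: Three special cases}

\emph{Case 1: $g\le1$.} If $g=1$, then $d\le|I_l|\le24$. Let $g=0$. If $n_l\ge3$, then $\Gamma_l$ is finite. By Fact \ref{groups}(a) and $G_i\cap G_j=\{1\}$, it is $PSL_2(q)$ or $PGL_2(q)$. Since $|I_l|\ge n_l$, the set $\Delta_l$ is a subline $\mathbb P^1(\mathbb F_q)$, and $G_i,G_j$ normalise non-split tori. If $n_l=2$, then $G_i$ and $G_j$ share their rotations, which is impossible. Thus each $G_i$ is tame cyclic or dihedral: otherwise it would fix both points $\Delta_j,\Delta_l$.

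Suppose that $G_1$ is dihedral, containing $t\mapsto1/t$, with rotations fixing $0,\infty$. Its orbits $\Delta_2,\Delta_3$ are sublines of size $d$ or $d/2$, each of the form $t^{q+1}=\pm1$. Only one such orbit has size $d$, and $2q+1$ is not a power of $p$. Hence $d=2(q+1)$, $q$ is odd, and all $G_i$ are dihedral. Let $F_l$ be the Frobenius map of the subline $\Delta_l$. Then $F_2,F_3$ are $t\mapsto\pm t^{-q}$. They commute, and differ by the central involution $\iota_1$ of $G_1$. By symmetry, all $F_l$ and $\iota_l$ commute. So $\iota_1$ lies in the centraliser $G_2$ of $\iota_2$ in $\Gamma_3$, a contradiction.

Hence all $G_i$ are cyclic, and $\langle x,y,z\rangle$ is spanned by $d$-th powers of linear forms. This is the curve (b). From now on $g\ge2$.

\smallskip
\emph{Case 2: $h^0(L)=3$.} All $G_i$ act linearly. Suppose that $p\nmid d$. The equation of $C$ is $F=c_iX_i^d+f_i(x_j,x_l)$, where $X_i=x_i+b_{ij}x_j+b_{il}x_l$. No two $X_i$ are proportional, because $F$ is irreducible. If $p\nmid d-1$, mixed derivatives show that all $b_{ij}$ vanish. Otherwise let $d-1=qm$ with $p\nmid m$. Euler's formula gives $F=\sum c_ix_iX_i^{qm}$, so $c_jX_j^{qm}-c_ib_{ij}X_i^{qm}$ is independent of $x_i$. If $m>1$, differentiating its $q$-th root gives $b_{ij}=0$ again. If $m=1$, then $F=\sum a_{ij}x_ix_j^q$. This form is non-degenerate as $g>0$, so $C$ is Hermitian by Lang's theorem. In all cases we obtain (a).

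Suppose that $p\mid d$, and let $E_i\ne1$ be the group of elations in $G_i$. If $E_i$ acts nontrivially on side $l$, then $p$ divides the number of points of $C$ on that side, so $E_j$ also acts nontrivially. Apply Fact \ref{groups}(a) to the action on that side. Since $G_i$ is transitive on the points of $C$ there, it acts as $AGL_1(q)$, and there are $q^2-q$ such points. Thus $d=(q-1)|E_i|$ with $|E_i|\in\{q,q^2\}$. If $|E_i|=q^2$, Proposition \ref{dgz} gives (e).

If $|E_i|=q$, each $E_i$ has a single axis, and at most one side is such an axis. So two sides, say 1 and 2, meet $C$ transversally. No nontrivial elation with such an axis preserves $C$. Hence $\langle G_2,G_3\rangle$ and $\langle G_1,G_3\rangle$ are copies of $GL_2(q)$, whose centres consist of homologies with axes $x=0$ and $y=0$. These homologies have the same centre $O$, the only fixed point of $G_3$ besides $P_3$. Their commutators and the conjugates of these generate at least $q^2>d$ elations with centre $O$. A general line through $O$ gives a contradiction. From now on $h^0(L)\ge4$.

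\smallskip
\emph{Case 3: $G_l\subset\Gamma_l$ for some $l$} (compare \cite{fs}). Let $l=3$. Then $G_3$ is generated by a homology $\gamma:z\mapsto\zeta z$, so $p\nmid d$ and $\gamma$ normalises $G_1,G_2$. The group $G_1G_3$ has order $d^2$, with stabilisers of orders $d$ and $de_3$ on $\Delta_2$ and $\Delta_3$. By \eqref{RH} and Fact \ref{cast}, it has one more short orbit, with stabilisers of order two. Moreover, $e_3=1$, $\mu=d/2-2$ and $h^0(L)=4$.

Write $H^0(L)=\langle y,z\rangle\oplus W$ as a $G_1$-module. An involution $\sigma\in G_1$ has at most $d$ fixed points, as $\sigma^*x-x$ vanishes there. So $G_1\subset GL(W)$ has at least $d/2$ involutions. It is therefore a dihedral reflection group, fixing $ab$ for a basis $a,b$ of $W$. Thus $ab=R(y,z)$ for a quadratic form $R$. This is the unique quadric containing the image of $X$ in $\mathbb P^3$.

The element $\gamma$ normalises $G_1$ and fixes the $W$-component $x'\ne0$ of $x$. So it scales $ab$, and $\gamma^{d/2}$ fixes $ab$. Hence $R=y^2$ or $z^2$ up to a constant. The same analysis applies to $G_2$.

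If $R=z^2$, the rotations of $G_1$ and $G_2$ act in the same way on $\langle a,b,z\rangle$. Their quotients fix this space and translate $x$ by $\sigma^*x'-x'$. With their $G_1$-conjugates, we obtain more than $d/2$ automorphisms of the map $(a:b:z)$, whose degree onto a conic is at most $d/2$. This is impossible.

So $R=y^2$. Then $(a:b:y)$ is the quotient map by $\langle\gamma^2\rangle$ onto a conic, and it is equivariant for $G_1,G_2$. The function $(z/y)^{d/2}$ on the conic has zeros of equal multiplicity. As $e_3=1$ and $X$ is irreducible, they are $d$ simple zeros. The dihedral groups $G_1,G_2$ act regularly on them, and their rotations have different pairs of fixed points. By Fact \ref{groups}(a), the zeros form $\mathbb P^1(\mathbb F_q)$, with $d=q+1$. The involution induced by $\gamma$ has both fixed points among them, so we can take it to be $t\mapsto-t$. Then $z^{d/2}=t^q-t$ and $\langle x,y\rangle=\langle t^2,1\rangle$. This is the curve (d).

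\smallskip
In the next two sections we assume $g\ge2$, $h^0(L)\ge4$, and $G_l\not\subset\Gamma_l$ for all $l$.

\section{Proof of Theorem: The wild case}

Suppose that some $\Gamma_l$ has a wild orbit $O_l\ne\Delta_l$, with stabiliser $J_l$. By Lemma \ref{signature}, it has no other short orbit. We show that $C$ is the curve (e).

\emph{Step 1: $G$ has only one wild orbit.} Let $\Omega=GO_l$. Another wild orbit $\Omega'$ is different from $\Delta_l$, so it contains a regular $\Gamma_l$-orbit. Thus $|\Omega'|\ge d^2$. By \eqref{RH}, $\delta_{\Omega'}=1$ and there is no third short orbit. The stabilisers on $\Omega'$ have order two, so $\Delta_l\subset\Omega$. Now
$$(\delta-1)|\Omega|=2g-2=(\delta(J_l)-1)|O_l|+(\delta(I_l)-1)n_l .$$
Hence the normal subgroup $R$ of $G$ generated by the groups $U$ on $\Omega$ lies in $\Gamma_l$. The covering $X/R\to X/\Gamma_l$ is tame with at most two branch points, so it is totally ramified at them. Thus $R$ is transitive on $\Delta_l$, and $|R|\ge n_l|U_l|>d$. But $R$ fixes all functions $\gamma^*x_l/x_l$ with $\gamma\in G$. These are then constant, contrary to $G_l\not\subset\Gamma_l$.

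\smallskip
\emph{Step 2: Logarithmic forms.} By (L1), $p\mid\lambda$ on $\Omega$. The lifts of elements of $G$ with determinant one on $H^0(L)$ form an extension of $G$ by a group of order $a$ prime to $p$. Hence $L^a$ has a nonzero $G$-invariant rational section $s$. After multiplying by a function on $X/G$, its divisor is divisible by $p$. Put
$$\omega_l=a^{-1}\dlog(x_l^a/s),\qquad\text{so that}\quad\omega_i-\omega_j=\dlog(x_i/x_j).$$
At most one $\omega_l$ is zero. The form $\omega_l$ is regular off $\Delta_l$, and has residue $e_l$ on $\Delta_l$. It is a logarithmic form on $X/\Gamma_l$, without poles at tame points off $\Delta_l$. So if $\omega_l\ne0$, the wild orbit $O_l$ exists, and the poles on $X/\Gamma_l$ are exactly $O_l$ and $\Delta_l$. On $X$, its orders there are $\delta(J_l)-1$ and $\delta(I_l)-1$. In particular, $p\nmid e_l$ implies $U_l=1$ and $e_l=1$.

Suppose that $\omega_j,\omega_l\ne0$, and regard them as forms in $x_j/x_l$. They have the same poles outside $0,\infty$. There is such a pole. Otherwise both are multiples of $\dlog(x_j/x_l)$, so $\delta(I_l)=\delta(G_i(Q))$ on $\Delta_l$. Then $U_l\subset G_i$, which forces $U_l=1$, and $\omega_j$ has a pole on $\Delta_l$, a contradiction.

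We call a point $P\in X$ over such a pole \emph{special} for $\pi_i$. Comparing orders at $P$ shows that $G_i(P)$ is wild, and contains the Sylow $p$-subgroups of $\Gamma_j(P)$ and $\Gamma_l(P)$. So $\varepsilon:=\delta(J_l)$ and the $p$-part $q$ of $|J_l|$ are the same for all $l$ with $\omega_l\ne0$.

\begin{lemma}\label{special}
Let $\varepsilon\ge2$, and let $P$ be special for $\pi_i$ with $\ord_P(x_i\omega_i)\ge\varepsilon-1$. Then $J_l\cong AGL_1(q)$, $\varepsilon=q-1$, and $\Gamma_i$ is wild at $P\notin\Delta_i$.
\end{lemma}

\begin{proof}
The group $G_j(P)$ meets $G_i(P)$ trivially, so it is tame. If $P\in\Delta_i$, then $e_i=1$ and $x_i\omega_i$ does not vanish at $P$. So $P\notin\Delta_i$. From $\ord_P(\omega_i-\omega_l)\ge\varepsilon-1$ we get $|G_j(P)|\ge\varepsilon$. The tame part of $|J_l|$ divides $\varepsilon$, so $G_j(P)$ is a complement of order $\varepsilon$. It is then transitive on the nontrivial $p$-elements, so $\varepsilon=\nu(q-1)$ for their jump $\nu$, which is prime to $p$. Similarly $|G_l(P)|=\varepsilon$, and $|G_i(P)|=q$. The two smallest of these three orders are equal, so $\nu=1$. Finally, $\Gamma_i(P)$ is not cyclic.
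\end{proof}

\emph{Step 3: $p$ divides every $e_l$.} Suppose that $p\nmid e_3$. Then $I_3$ is cyclic, and side 3 contains $d$ points of $C$. Also $\varepsilon\ge2$, since $2g-2=(\varepsilon-1)|O_3|-d$. The map $\pi_3$ has a wild fibre: a special one, or $\Delta_i$ if $\omega_i=0$. Its different has degree at most $d^2/2$, so
\begin{equation}\label{notall}
\pi_3\text{ is unramified at some point of }\Delta_3 .
\end{equation}

By Fact \ref{lucc}, $\Gamma_3$ has a normal subgroup $Z=\langle\gamma\rangle\subset I_3$ of prime order $m$. We claim that it is central. Otherwise the cyclic group $\Pi=\Gamma_3/C_{\Gamma_3}(Z)$ gives a covering with one branch point. So it is a $p$-group, onto which $J_3$ and $G_1$ map. The covering $X/G_1\to X/G_1Z$ has degree $m$ and monodromy $Z\rtimes\Pi$. Each branch point contributes at least $m-1$ to its different. So there is one finite branch point, with inertia $\Pi$ and a single unramified point $c$ above it. At a finite pole of $\omega_3$ on $X/G_1$, the inertia group of $G_1$ maps onto $\Pi$. Hence $c$ is the only such pole, and $\omega_3=-\dlog(y/z-c)$. This means $y\omega_2=cz\omega_3$. Likewise $x\omega_1\in kz\omega_3$. By Lemma \ref{special}, $J_3\cong AGL_1(q)$ with $q>2$. This group has no quotient $\Pi$, which proves the claim.

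So $\gamma$ fixes $\Delta_3$ pointwise with a constant multiplier, and acts on $H^0(L)/\langle z\rangle$ as a scalar different from one. It is a homology with axis $z=0$. By \eqref{notall}, its centre is not $P_3$. So $\gamma P_3\ne P_3$ is an outer Galois point. The line $\ell$ through $P_3$ and $\gamma P_3$ is $\gamma$-stable, and we may assume $P_1\notin\ell$. Apply Step 2 to the triangle $P_1,P_3,\gamma P_3$. The stabiliser of the side $\ell$ has a wild orbit off $\ell$; if the form of $\ell$ is zero, this follows from Lemma \ref{special}. That is its only short orbit off $\ell$, and the stabiliser contains $\gamma$. Therefore $\Delta_3\subset\Omega$, and $h\ge d$.

Take $Q\in\Delta_3$. The group $C_U(\gamma)$ preserves the eigenspace $\langle z\rangle$, so it is trivial. Counting fixed points in $UZ$ gives $v(m-1)d\le2g-2+2vm$, so $v\le d/2<h$. Thus $T=1$ and $\delta\ge\max(2v-2,d)$. By \eqref{B}, $\beta<2$, so $|\Omega|<d^2$. Hence $\Gamma_1,\Gamma_2$ have no regular orbit in $\Omega$, and $\omega_1,\omega_2$ vanish on $\Delta_3$. This contradicts \eqref{notall}.

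\smallskip
\emph{Step 4: $\varepsilon=q-1$.} Let $Q\in\Delta_l$. Now $\delta(G_i(Q))<\delta(I_l)$, so $\omega_j=\omega_l+\dlog(x_j/x_l)$ has order $\delta(G_i(Q))-1$ at $Q$. Hence all three forms are nonzero, and $G_i(Q)$ contains the Sylow $p$-subgroup of $\Gamma_j(Q)$. As in Lemma \ref{special}, it follows that
$$|G_l(Q)|=\varepsilon=\nu(q-1),\qquad e_l=q,\qquad|J_j|=q\varepsilon ,$$
and $J_j$ has a central subgroup of order $\nu$. By Lemma \ref{side}, the points of $C$ on the sides are unibranch, and $n_l\le h_l$.

Suppose that $\nu>1$. Let $P$ be a branch at a singular point off the sides. It lies in all $O_l$, so every $G_i(P)$ has different exponent at least $\varepsilon-1$. Two of these groups have the same order $q_0h_0$, where $q_0$ is the $p$-part. They meet trivially, so $q_0^2\le q$ and $h_0$ is prime to $\nu$. Also $q_0h_0+\nu(q_0-1)\ge\nu(q-1)$. If $q_0=1$, this gives $h_0=\varepsilon$. If $q_0>1$, then $h_0\mid q_0-1$. Both are impossible for $\nu>1$.

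So all singular points lie on the sides, and the genus formula gives
$$3(d/q)(q-1)(\varepsilon-1)=d(d-3-\mu)\ge d(d/2-1).$$
Thus $\varepsilon>qd/(6q-6)$. Since $q\varepsilon\mid d$, we have $q\le4$. As $\delta(I_l)\ge\nu(q^2-1)$, formula \eqref{RH} gives
$$\mu\ge\frac{(\varepsilon-1)d}{q\varepsilon}+\frac{(q+1)\varepsilon-1}{q}>\frac d2 ,$$
a contradiction. Hence $\nu=1$.

\smallskip
\emph{Step 5: Conclusion.} Let $Q\in\Delta_3$. The images of $G_1(Q)$ and $G_2(Q)$ in $T_3\subset k$ are $\mathbb F_q$-lines. The leading term of $\dlog(y/z)$ is $\pm(\prod c)\xi^{q-2}d\xi$, where $c$ runs over the nonzero elements of the first line. The same holds for $x/z$ and the second line. Since $\dlog(x/y)$ has order exactly $q-2$, the lines differ, and $|T_3|\ge q^2$.

If $U_3^+\ne\Phi(U_3)$, then $\delta(I_3)\ge q^2n_3=qd$ by Lemma \ref{local}(b), and $\mu\ge d-1$. So $U_3^+=\Phi(U_3)$. The orbits of $I_3$ on $\Delta_3\setminus\{Q\}$ are shorter than $h_3$. By Lemma \ref{local}(a), $U_3$ fixes $\Delta_3$ pointwise.

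Let $u\in U_3$. At each point of $\Delta_3$, $u^*(z/x)-z/x$ vanishes to order at least $2q$, by Herbrand's formula. So $u^*(x/z)-x/z$ has no pole, and likewise for $y$. Thus $U_3$ is a group of translations of the affine plane, and $A_{13}=G_1(Q)$ has order $q$. By symmetry and Proposition \ref{dgz}, all $A_{ij}=\mathbb F_q$. As $SL_2(q)$ normalises $U_3$, we get $U_3=\mathbb F_q^2$. Hence $d\le qh_3<q^3$, and $C$ is the curve (e).

\section{Proof of Theorem: The tame case}

Now each $\Gamma_l$ is tame off $\Delta_l$. Then each $\pi_i$ is tame, and $p\nmid e_l$. We show that $C$ is the curve (c).

Side $l$ has \emph{type 1} or \emph{type 2} according to the number of short orbits of $\Gamma_l$ besides $\Delta_l$. For type 1, let $O_l$ be that orbit and $\kappa_l$ the order of its stabilisers. In this case $U_l\ne1$, since $g>0$. Let $M_l$ be the largest number of branches at a point of side $l$. Lemma \ref{side} gives, for $Q\in\Delta_l$,
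\begin{equation}\label{C}
d\le M_lh_l\le|\Gamma_j(Q)|\,h_l/e_l .
\end{equation}
By Lemma \ref{signature}(b), a side $j$ of type 2 with $U_j\ne1$ has $h_j/e_j<h_l/e_l$ for $l\ne j$. So \emph{there is at most one such side}.

\begin{lemma}\label{tame}
\begin{itemize}
\item[(a)] A branch $P$ off the sides is smooth. If $\pi_i$ is ramified at $P$, then $G_j(P)=G_l(P)=1$, and $P$ is the only branch at its image.
\item[(b)] Let $Q\in\Delta_l$. If $U_l\ne1$, then $p\nmid\lambda$ at $Q$. If $M_l>|T_l|$, then $U^+\ne1$ and $M_l\nu^+\le|\Gamma_j(Q)|$.
\item[(c)] Suppose that the ramification indices of $\pi_i,\pi_j$ divide $m$. Then the stabilisers in $\langle G_i,G_j\rangle$ satisfy $\chi^m=1$ off $\Delta_l$, and $\chi^{m(\mu e_l+1)}=1$ on $\Delta_l$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Two of the groups $G_i(P)$ have order equal to the multiplicity of $P$. They lie in a cyclic group and meet trivially, so they are trivial. If $\pi_i$ is ramified at $P$, a second branch has the same tangent. Then $\sigma_j$ and $\sigma_l$ have the same differential at $P$, and the tame element $\sigma_j^{-1}\sigma_l$ is trivial. This is absurd.

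(b) The first assertion follows from (L1). Let $Q'\ne Q$ have the same image as $Q$. Choose $\alpha=\sigma_j^{-1}\sigma_i\in U_l$, and put $\gamma=\sigma_l^{-1}\sigma_i\in\Gamma_j(Q)$. Then $\alpha^*x_i=\gamma^*x_i$. Let $f=|G_l(Q)|$. Since $\gamma\notin G_l(Q)$, we have $\chi(\gamma)^f\ne1$, so $\gamma^*x_i-x_i$ has order $f$. By (L2), $\nu(\alpha)=f$. If $f>1$, apply Lemma \ref{side}(c). If $f=1$, the class of $\alpha$ in $T_l$ determines $\chi(\gamma)$, hence $\gamma$ and $Q'$. Then there are at most $|T_l|$ branches.

(c) Let $t=x_j/x_l$, and let $e_c$ be the ramification index over $t=c$. The $m$-differential $(dt)^m/\prod(t-c)^{m-m/e_c}$ has divisor $m\mu e_l\Delta_l$. So does the one formed from $\pi_j$. They are proportional, hence invariant under both groups.
\end{proof}

\emph{Step 1: The orbit $\Omega$.} We find a wild orbit $\Omega$ of $G$, with a point off the sides, such that $T\ne1$, $p\nmid\lambda$ and $h\ge3$.

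Let $P$ be a point off the sides with all $\Gamma_l(P)\ne1$. Some $x_j/x_l$ is unramified at $P$. Consider the affine line of $1$-jets of sections of $L$ with a given nonzero value at $P$. The groups $\Gamma_j(P)$ and $\Gamma_l(P)$ act on it by homotheties with different centres. A commutator is a nontrivial translation, so $T\ne1$ and $p\nmid\lambda$ at $P$, by (L2).

The curve $C$ is singular. If a singular point lies off the sides, this applies to its branches. The three elements $\sigma_j^{-1}\sigma_i$ cannot all have multiplier $-1$, so $h\ge3$. Otherwise some side $l$ contains a singular point. Then $U_l\ne1$. Put $\Omega=G\Delta_l$, so that $p\nmid\lambda$, and $h\ge\sqrt d$ by \eqref{C}. As $G_l\not\subset\Gamma_l$, there is a point $P\in\Omega$ off the sides. Either the previous paragraph applies, or $|\Omega|\ge d^2$. In the latter case \eqref{B} gives $h\le\delta<3(v+1)/2$, so again $T\ne1$.

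Since $\Omega$ has a point off the sides, $|\Omega|>d$ and $|\Omega|\ge d^2/h$. So $1/\beta<h/2\le\delta/2$. By Lemma \ref{orbit}, $\Omega$ is the only wild orbit, \eqref{r} holds, and $vh\le r\delta\le6vh$.

If $U_l=1$, then side $l$ has type 2 and $\kappa'>2$, so $\mu\gtrsim d$ and $|I_l|\le3d$. If moreover $\Delta_l\not\subset\Omega$, then $r=|I_l|$ by Lemma \ref{side}(d). Thus $U_l=1$ implies $h\gtrsim d$. With \eqref{C}, we have $d\le h^2$ in all cases.

We need two more estimates. The bundle $L^{h^0(L)}\otimes\det H^0(L)^{-1}$ is $G$-linearised. So its degree is an integral combination of orbit lengths, and is at least $|\Omega|/r$. By Fact \ref{cast},
\begin{equation}\label{det}
|\Omega|\lesssim rd^2/\mu .
\end{equation}
Next, $\nu^+\le d$ by (L2). If $h\gtrsim d$, Lemma \ref{local}(c) gives $\gcd(h,\nu^+)\lesssim|T|^{1/2}$. As $|U^+|>h/\gcd(h,\nu^+)$,
\begin{equation}\label{big}
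U^+\ne1\text{ and }h\gtrsim d\quad\text{imply}\quad vh\gtrsim d^{5/2}.
\end{equation}

We call $\Delta_l\subset\Omega$ a \emph{block} if $U_l=U$. Then $G(Q)=I_l$ by Lemma \ref{side}(d), so the translates of $\Delta_l$ partition $\Omega$. They are called blocks too. For a block of type 1,
\begin{equation}\label{block}
\kappa_l=h,\quad|\Omega|=(v+1)n_l,\quad2g-2=(\delta-v-1)n_l,\quad r\delta=(v+1)h .
\end{equation}
Indeed, $2g-2=(\delta-1-a)n_l$ with $a=vh/\kappa_l$. Comparison with \eqref{r} gives $\kappa_l>r$. So $O_l\subset\Omega$, $a\ge v$ and $|\Omega|\ge(1+a)n_l$. Now \eqref{B} gives $a\le v$, with equality throughout.

Steps 2 to 5 prove the following.

\begin{proposition}\label{key}
For $Q\in\Omega$, the curve $X/G(Q)$ is rational, and $G(Q)$ has exactly one short orbit $B$ besides $\{Q\}$. The orbit $B$ is tame.
\end{proposition}

Suppose that this is false. If $X/G(Q)$ is rational, the tame parts of the stabilisers off $Q$ have orders with least common multiple $h$. So \eqref{RH} leaves three possibilities:
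\begin{itemize}
\item[(i)] the quotient is rational, and there is one other short orbit, which is wild;
\item[(ii)] $2g-2=\delta-1+vh/2-cv$ with $c\in\{1,2\}$;
\item[(iii)] $2g-2\ge vh/2$.
\end{itemize}

\emph{Step 2: $vh\le3\mu d$.} Suppose not. Then (i) holds. Let $B\subset\Omega$ be the orbit, $V\rtimes H$ a stabiliser, and $b=|B|=|U:V|$. A section of $L$ with the highest order at $Q$ is semi-invariant under $G(Q)$. Its divisor is $aQ+a'B$, with $a'\equiv\lambda\pmod{|V|}$. So $a'>0$ and $b<d$. Hence $\Omega$ contains a regular $G(Q)$-orbit, and $\beta>3$. By \eqref{B} and Lemma \ref{local}(b), $U^+=\Phi(U)$.

If some $\Delta_l\not\subset\Omega$, then \eqref{det} gives $vh<|\Omega|\lesssim d^2$ and $\beta\lesssim1$. By \eqref{big}, $U^+=1$. But then $2g-2<2v$ and $\beta>h/2$. So all $\Delta_l\subset\Omega$.

Take $Q\in\Delta_l$. Since $|I_l|\ge n_l$, we have $\Delta_l\subset\{Q\}\cup B$. Also $n_l>1$, since $\Gamma_l$ is tame off $\Delta_l$. We claim $\Delta_l=\{Q\}\cup B$. This is clear if $U_l=U$. Otherwise $v>|I_l|\ge de_l$ by Lemma \ref{local}(a), so $|V|>e_l$. Then (L1) and Lemma \ref{side}(a) give $a'\ge e_l$. As $a\ge e_l$, we get $b+1\le n_l$, which proves the claim.

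So all $\Delta_l$ are blocks, and one of them has type 1. Formula \eqref{RH} for $G(Q)$ gives $2g-2\equiv-n_l\pmod h$. With \eqref{block}, we obtain $h\mid n_l=b+1$. Now $b=|U:VU^+|\cdot|VU^+:V|$. The first factor is greater than one and $\equiv1\pmod h$, so the second is $\equiv-1$. The numbers $h\pm1$ are not both powers of $p$. Hence $n_l>h^2\ge d$, a contradiction.

\smallskip
\emph{Step 3: All $U_l\ne1$.} Suppose that $U_3=1$. Put $N=|I_3|\ge d$, and use the notation of Lemma \ref{signature}, so that $\mu=N\theta-1$. By Step 2 and \eqref{big}, $U^+=1$. Then (i) would give $2g-2<2v$, so (ii) or (iii) holds. In particular $2g-2\ge vh/2-v-2$. As $v>h$, Fact \ref{cast} forces $h<d$. So $\Delta_3\not\subset\Omega$ and $r=N$. With $w=|\Omega|/|\Gamma_3|$, equation \eqref{r} becomes
\begin{equation}\label{N}
v(N-h)=2N+\mu/w .
\end{equation}
In both cases below $\theta\ge1/3$. Then $N<2d$, so $\Gamma_3=\langle G_1,G_2\rangle$, and $\kappa'\mid d$ by Lemma \ref{tame}(c).

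Suppose that $w\ge1/5$. Then $N-h\lesssim1$ by \eqref{N}. The inequality $\theta N^2\ge vh/2-v-2$ gives $v=h+1$, $\kappa=2$ and $\kappa'\gtrsim N$. So $w\ge1/2$, and \eqref{N} gives $N=h+3$ and $w(N-6)=\mu$. Thus $w=1/2$ and $\kappa'=N/2$, or $w=1/2+1/\kappa'$ and $\kappa'=h$. Since $h<d\le N$ and $\kappa'\mid d$, we have $d=N=2\kappa'$. Then $2g-2=vh/2-N/2-3$, which satisfies neither (ii) nor (iii).

Suppose that $w<1/5$. Then $\kappa=2$, $\kappa'\ge6$, $w=1/\kappa'$ and $\kappa'\mid h$. So $N\ge d\ge h+\kappa'$, and \eqref{N} gives $(h+1)\kappa'/(h+\kappa')<1+\kappa'/2$. Hence $h=\kappa'$, and \eqref{N} reads $(v-1)(N-h)=hN/2$. This forces $v=h+1$, $N=d=2h$ and $\mu=d/2-3$. Now $|G:\Gamma_3|=v<d$, so $G_3\cap\Gamma_3\ne1$. This group consists of homologies fixing the $d$ smooth points of $C$ on side 3. So $\pi_3$ has $d$ ramified fibres, and $\mu\ge d/2-2$, a contradiction.

\smallskip
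We may now assume that sides 2 and 3 have type 1. For such a side,
\begin{equation}\label{large}
d/h_l\text{ is large.}
\end{equation}
Indeed, if $h_l\gtrsim d$, then $U^+=1$ and $v\lesssim d$, by Step 2 and \eqref{big}. Both $|U_l|$ and $|U:U_l|$ are $\equiv1\pmod{h_l}$, so $U_l=U$. This contradicts \eqref{block}.

By \eqref{C} and \eqref{large}, $\kappa_2$ and $\kappa_3$ are large, $\Delta_2\subset O_3\subset\Omega$, and $\Delta_3\subset O_2$. If side 1 has type 2, then its $\kappa'$ is large too.

\smallskip
\emph{Step 4: Every side of type 1 is a block.} Suppose that $U_3\ne U$. By Lemma \ref{local}(a), $\delta\ge|I_3|\ge d$. Then \eqref{B} gives $v\gtrsim d/(1+\mu)$, so $\mu$ is large by Step 2.

Call a nontrivial tame element \emph{heavy} if it has at least $\mu/2+1$ fixed points. Let $\eta$ be the number of heavy elements of $H$. The different of $X\to X/G(Q)$ has degree $\lesssim\mu d$. Counting the fixed points of $U$-conjugates, we get
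\begin{equation}\label{heavy}
\eta|T|\le\sum_{\gamma\in H\text{ heavy}}|U:C_U(\gamma)|\lesssim d .
\end{equation}

Heavy elements account for at least half of the different of $\pi_1$, which has degree $(\mu+2)d$ and is supported on $\Omega$. Each point is fixed by at most $\eta$ heavy elements of $G_1$. So $\pi_1$ has $\gtrsim\mu d/\eta$ ramification points off $\Delta_2\cup\Delta_3$. The same bound holds off all three sides. Indeed, by Lemma \ref{side}(c), $\Delta_1$ contains at most a fraction $h/d$ of each fibre. If $h>d/2$, then $\eta\lesssim1$, and the at most $d$ points of $\Delta_1$ are negligible.

Put $b=|\Omega|/d=\beta\mu$. By Lemma \ref{tame}(a), each of these ramification points is determined by its $G_2$-orbit and its $G_3$-orbit, which are regular. There are at most $2\mu+4$ ramified fibres, so one of them contains $\gtrsim d/\eta$ of the points. These lie in distinct $G_2$-orbits in $O_3$. Using $\delta\ge|I_3|\ge\kappa_3|O_3|/d$, we obtain
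\begin{equation}\label{E}
b^2\gtrsim\mu d/\eta,\qquad b\gtrsim d/\eta,\qquad\delta\gtrsim\kappa_3d/\eta,\qquad b\delta\lesssim d^2 .
\end{equation}
The last inequality follows from \eqref{det}, $r\delta\le6vh$ and Step 2. Hence $\kappa_3\lesssim\eta^2$. So $\eta$ is large, and $|T|\le d$ by \eqref{heavy}.

Suppose that $U^+\ne\Phi(U)$. Since $|T|h>d$, Lemma \ref{local}(b), \eqref{heavy} and \eqref{B} give $\eta\lesssim\delta/v\lesssim1+1/\beta$. The first inequality of \eqref{E} gives $\beta^2\eta\gtrsim1$. So $\beta\gtrsim1$ and $\eta\lesssim1$, a contradiction. Therefore $U^+=\Phi(U)$.

Suppose that $\Delta_2$ is not a block. Then $T_2\ne T$, so $|T_2|h_2<|T|\le d\le M_2h_2$. By Lemma \ref{tame}(b), $h\ge\kappa_3\ge d\nu^+/h$. From \eqref{heavy} and \eqref{E} we get, in turn,
$$\delta\gtrsim d\nu^+,\qquad b\lesssim d/\nu^+\le(h/\nu^+)^2<h,\qquad\mu\lesssim b^2/h\lesssim b .$$
So $\beta\gtrsim1$, and $v\gtrsim\delta$ by \eqref{B}. Thus $vh\gtrsim\nu^+\mu d$. As $\nu^+$ is large, this contradicts Step 2.

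So $\Delta_2$ is a block. Take the union of the blocks meeting $\Delta_3$, and remove $\Delta_3$. The result is $\Gamma_3$-stable, has fewer than $d^2$ points, and misses $\Delta_2\subset O_3$. Hence it is empty, and $\Delta_3$ is a union of blocks. There is more than one, and $U_3$ acts freely on all but one of them. Therefore $n_2<n_3/|U_3|\le h$. By Lemma \ref{local}(a), $U_2$ fixes $\Delta_2$ pointwise. The group $\Gamma_2/U_2$ then acts tamely on $X/U_2$ with two branch points, so $n_2=1$. But then $G(Q)=\Gamma_2$ satisfies Proposition \ref{key}, contrary to our assumption.

\smallskip
\emph{Step 5: End of the proof of Proposition \ref{key}.} If side 1 has type 2, then $\mu\gtrsim d$. By \eqref{det} and \eqref{block}, $\mu e_3<\delta\lesssim he_3$, contrary to \eqref{large}. So all three sides are blocks of type 1, with the same $n$ and $e$. The group $U$ is transitive on the $v$ blocks of each system which miss $Q$. Hence the three systems coincide, and $G$ is doubly transitive on the blocks.

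Let $s$ be the section defining a block which misses $Q$ and is stabilised by $H$. For $u\in U\setminus\{1\}$, the map $u^*s/s$ is conjugate to $\pi_1$, so it is Galois. Its inertia group at $Q$ is $C_H(u)$, and its ramification index is $\nu(u)$ by (L2). Thus
$$\nu(u)=|C_H(u)|\qquad(u\ne1).$$
All jumps divide $h$, and so divide $|T|-1$. By \eqref{block}, $U^+\ne1$. Lemma \ref{local}(c) gives $\nu^+=q+1$ and $|T|=q^2$.

All upper jumps of $U$ are less than two, so $U^+=[U,U]$ by the Hasse--Arf theorem. The subgroup $H_0\subset H$ of order $q+1$ centralises the elements with jump $q+1$, which generate $U^+$. Hence $U=[U,H_0]$ centralises $U^+$, and $U^+$ is elementary abelian. For each $V\subset U^+$ of index $p$, the second jump of $U/V$ is a multiple of $q+1$ less than $q^2$. By Lemma \ref{local}(c), it is $q+1$. So this is the only jump in $U^+$.

Put $q'=|U^+|$. Then $v=q^2q'$, $\delta=(q+1)(qq'-1)$, and $h$ divides $(q+1)(q'-1)$. The equation $r\delta=(v+1)h$ gives $qq'-1\mid h$. Hence $q'\ge q$ and $vh\gtrsim q^4q'$.

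On the other hand, all ramification indices of the $\pi_i$ divide $m=\mathrm{lcm}(q+1,e)$. The number $\mu e+1=\delta-v$ is prime to $h$. The proof of Lemma \ref{side}(b),(c) uses only the groups $\langle G_i,G_j\rangle$. So Lemma \ref{tame}(c) gives $n\le(m/e)^2\le(q+1)^2$. By \eqref{block}, $\mu d\lesssim q^3q'$. This contradicts Step 2, and Proposition \ref{key} is proved.

\smallskip
\emph{Step 6: The group $G$.} By Proposition \ref{key}, $X/U$ is rational and $U$ acts freely off $Q$. So $2g=\delta-v+1$, and $U^+\ne1$. If $\Omega$ contained a regular $G(Q)$-orbit and $\beta>1$, equality in \eqref{B} would give $|\Omega|=v+1$, which is absurd. If $\beta\le1$, then \eqref{B} still gives $|\Omega|\le v+1$. Thus $\Omega=\{Q\}\cup B$. The group $G$ is doubly transitive on $\Omega$ with two-point stabiliser $H$. The action is faithful, since $H$ is faithful on $T$. We apply Fact \ref{groups}(b).

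If there is a regular normal subgroup, then $v$ and $v+1$ are prime powers. So one of them is prime, and $U^+=1$ or $H=1$. In $PSL_2$ and $PGL_2$, $H$ is irreducible on $U$, so $U^+=1$. These cases are impossible. In the others, every $p$-element has a fixed point, so $p\nmid d$.

For $Sz(q)$ and $Ree(q)$ we have $d\lesssim q$, $|T|=q$ and $\nu^+>\sqrt q$. For $Ree(q)$ this gives $g\gtrsim q^{5/2}$, which is too large. For $Sz(q)$ it gives $g\gtrsim q^{3/2}$. But here $\delta\lesssim q^2$, so $r\gtrsim q$. A nontrivial cyclic subgroup of odd order has normaliser of order $\lesssim q$, so it has $\lesssim1$ fixed points on $X$. Then $\pi_1$ gives $g\lesssim d$, a contradiction.

Hence $G$ is $PSU_3(q)$ or $PGU_3(q)$. We identify $\Omega$ with the isotropic points of a unitary plane. Here $|T|=q^2$ and $U^+=Z(U)$, so $2g\ge q(q-1)$. By Fact \ref{cast}, $d>q+1$.

Suppose that $U_l=1$. A nontrivial element fixes at most $q+1$ points of $\Omega$, so Fact \ref{lucc} gives $\Delta_l\not\subset\Omega$ and $r\le3d$. Also $p\nmid|\Gamma_l|$, so $d\lesssim q$. But then $\delta\lesssim q^3$ and $r\gtrsim q^2$. Hence all $U_l\ne1$, and at least two sides have type 1.

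\smallskip
\emph{Step 7: Conclusion.} We show that a side of type 1, say side 3, has $n_3=1$. Apply Fact \ref{groups}(c) to $\Gamma_3$. The set $\Delta_3$ consists of the fixed points of its nontrivial $p$-elements. If $\Gamma_3$ fixes a point of $\Omega$, then $n_3=1$. We exclude the other cases.
\begin{itemize}
\item Suppose that $\Gamma_3$ fixes a non-isotropic point $O$. Then $\Delta_3$ lies on the polar line of $O$. The groups $G_1(Q),G_2(Q)$ are conjugate in $I_3$, so they contain no nontrivial homology with centre $O$. Thus $G_1$ embeds in $PGL_2(q)$, and $n_3\ge3$ implies $e_3\le2$. A tame involution fixing $Q$ and $O$ is a homology with centre $O$. So $e_3=1$ and $d\le q+1$, which is false.
\item Suppose that $\Gamma_3$ is transitive on a triangle. If $p=3$, then $|I_3|\le6$. If $p=2$, then $I_3$ has a subgroup of index two consisting of $m$ homologies, and $n_3\ge3m$. Both contradict $|I_3|\ge d$.
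\item Suppose that $\Gamma_3$ is $PSL_2(q')$ or $PGL_2(q')$ preserving a conic. Then $n_3=q'+1$, $\delta(I_3)=q'-1$ and $|O_3|\ge q'(q'-1)$. Formula \eqref{RH} gives $g=0$.
\item Suppose that $\Gamma_3$ is $PSU_3(q')$ or $PGU_3(q')$. Then $q'^3<n_3\le|G_1|\lesssim q'^2$, so $d$ is bounded.
\end{itemize}
So $e_3=d$. By Lemma \ref{signature}(b), no side has type 2. Hence each $\Delta_l$ is a single point $Q_l$.

The group $G_1$ fixes $Q_2$ and $Q_3$, so it is conjugate to a subgroup of $H$. Its nontrivial elements have two fixed points, except for at most $q$ homologies, which have $q+1$. The Riemann--Hurwitz formula gives $2g\le q(q-1)$. So equality holds, and $G_1$ contains a group of $q+1$ homologies. Thus $d=s(q+1)$ with $1<s\mid q-1$.

The quotient by these homologies is rational. The group $Z(U)H$ acts on it as $AGL_1(q)$, and permutes the $q$ finite branch points transitively. So $X$ is the Hermitian curve $y^{q+1}=x^q-x$, with $\Omega$ as its set of wild points. Since $x_l$ has divisor $s(q+1)Q_l$, we have $x_l=\ell_l^s$ up to a constant. The points $Q_l$ are not collinear, because $G_1\cap G_2=\{1\}$. This is the curve (c), and the proof of Theorem is complete.

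\section{Proof of Corollary}

The numbers for (a) and (e) are given in \cite{f-smooth,homma,bf}. Every outer Galois point belongs to a non-collinear triple. The five families are distinguished by their degrees and genera. So the proof above describes every outer Galois point of the curves (b), (c) and (d).

For (b), these points correspond to pairs of $d$-th powers of linear forms in $\langle1,t^d,(1+t)^d\rangle$. The polynomial $(a+t)^d$ with $a\ne0$ lies in this space if and only if $a^i$ is the same for all $0<i<d$ with $\binom di\ne0$ in $k$. Unless $d=q+1$, two such indices are consecutive, so $a=1$. If $d=q+1$, the condition is $a\in\mathbb F_q$, and there are $q(q+1)/2$ pairs.

For (c), they correspond to pairs of tangent lines $\ell$ at rational points with $\ell^s\in\langle\ell_1^s,\ell_2^s,\ell_3^s\rangle$. As $s<q+1$, such a relation is an identity of polynomials. Since $s>1$ and $p\nmid s$, the line $\ell$ is one of the $\ell_i$.

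For (d), every non-collinear triple falls under Case 3. One of its sides contains all singular points, so this side is $z=0$, and the opposite vertex is $(0:0:1)$. Each other vertex is a point $(c:1:0)$ such that the roots of $t^2-c$ are the fixed points of a non-split torus of $PGL_2(q)$. So $c$ is a non-square in $\mathbb F_q$, and there are $(q+1)/2$ points in total. \qed

\begin{thebibliography}{99}
\bibitem{ballico} E. Ballico, On singular curves in the case of positive characteristic, Math. Nachr. {\bf141} (1989), 267--273.
\bibitem{bf} H. Borges and S. Fukasawa, Galois points for double-Frobenius nonclassical curves, Finite Fields Appl. {\bf61} (2020), 101579.
\bibitem{dickson} L. E. Dickson, A fundamental system of invariants of the general modular linear group with a solution of the form problem, Trans. Amer. Math. Soc. {\bf12} (1911), 75--98.
\bibitem{f-smooth} S. Fukasawa, Complete determination of the number of Galois points for a smooth plane curve, Rend. Sem. Mat. Univ. Padova {\bf129} (2013), 93--113.
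\bibitem{f-bh} S. Fukasawa, Galois points for a non-reflexive plane curve of low degree, Finite Fields Appl. {\bf23} (2013), 69--79.
\bibitem{f-nc} S. Fukasawa, Algebraic curves admitting non-collinear Galois points, Rend. Sem. Mat. Univ. Padova; arXiv:1908.00259.
\bibitem{f-lines} S. Fukasawa, Galois lines for the quotient curve of the Hermitian curve by an involution, arXiv:2207.03759.
\bibitem{f-fermat} S. Fukasawa, A new characterisation of the Fermat curve, arXiv preprint, October 2022.
\bibitem{fs} S. Fukasawa and P. Speziali, Plane curves possessing two outer Galois points, arXiv:1801.03198.
\bibitem{gkt} M. Giulietti, G. Korchm\'aros and M. Timpanella, On the Dickson--Guralnick--Zieve curve, J. Number Theory {\bf196} (2019), 114--138.
\bibitem{hkt} J. W. P. Hirschfeld, G. Korchm\'aros and F. Torres, Algebraic Curves over a Finite Field, Princeton Univ. Press, 2008.
\bibitem{homma} M. Homma, Galois points for a Hermitian curve, Comm. Algebra {\bf34} (2006), 4503--4511.
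\bibitem{kos} W. M. Kantor, M. E. O'Nan and G. M. Seitz, 2-transitive groups in which the stabilizer of two points is cyclic, J. Algebra {\bf21} (1972), 17--50.
\bibitem{lucchini} A. Lucchini, On the order of transitive permutation groups with cyclic point-stabilizer, Rend. Lincei Mat. Appl. {\bf9} (1998), 241--243.
\bibitem{my} K. Miura and H. Yoshihara, Field theory for function fields of plane quartic curves, J. Algebra {\bf226} (2000), 283--294.
\bibitem{mz} M. Montanucci and G. Zini, Quotients of the Hermitian curve from subgroups of $PGU(3,q)$ without fixed points or triangles, arXiv:1804.03398.
\bibitem{rathmann} J. Rathmann, The uniform position principle for curves in characteristic $p$, Math. Ann. {\bf276} (1987), 565--579.
\bibitem{serre} J.-P. Serre, Local Fields, Graduate Texts in Mathematics {\bf67}, Springer, 1979.
\bibitem{y1} H. Yoshihara, Function field theory of plane curves by dual curves, J. Algebra {\bf239} (2001), 340--355.
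\bibitem{y2} H. Yoshihara, Galois points for plane rational curves, Far East J. Math. Sci. {\bf25} (2007), 273--284.
\end{thebibliography}
\end{document}
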